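\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\widetilde\rho}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Global well-posedness of two-dimensional compressible Navier-Stokes-Vlasov system with large data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a compressible fluid with constant shear viscosity and bulk viscosity $\lambda(\rho)$, coupled to the Vlasov equation by the drag force $\kappa(\rho)(u-v)$, on the two-dimensional torus or in the plane. Under an Osgood condition relating $\kappa$ to $\lambda$, all regular initial data without vacuum generate a unique global strong solution. Neither smallness nor symmetry is assumed. The result covers the Stokes drag for $\lambda=\rho^\beta$ with any $\beta>1$, and the drag $\rho(u-v)$ for exponential or singular $\lambda$. For the drag $\rho(u-v)$ and $\lambda=\rho^\beta$, $\beta\ge2$, we reach the same conclusion for rotationally symmetric data, by means of a quantity which increases along every particle trajectory. For the Stokes drag on the torus and $\beta$ not larger than the adiabatic exponent, the two phases relax to a common velocity at an algebraic rate.
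\end{abstract}
\noindent\textbf{Key words:} Fluid-particle model; Density-dependent drag; Large data; Global strong solution; Morawetz estimate

\section{Introduction}

A thin spray is a cloud of small particles carried by a gas. It is modelled by a kinetic equation for the particles and by the equations of fluid mechanics for the gas, and the two phases exchange momentum through drag \cite{OR,Wi}.

We study the initial value problem (IVP) for the compressible Navier-Stokes-Vlasov system in $\Omega=\T^2=\R^2/\mathbb Z^2$ or $\Omega=\R^2$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big)-\int_{\R^2}\kappa(\rho)(u-v)f\,dv,\\
&f_t+v\cdot\nabla_xf+\dv_v\big(\kappa(\rho)(u-v)f\big)=0,\\
&(\rho,u,f)|_{t=0}=(\rho_0,u_0,f_0).
\end{aligned}\right.
\end{equation}
Here $\rho(x,t)$ and $u(x,t)$ are the density and velocity of the fluid, $f(x,v,t)$ is the distribution of the particles, and $\gamma>1$, $\mu>0$ are constants. The two usual drag laws are the Stokes law, in which $\kappa$ is constant, and the linear law $\kappa(\rho)=\rho$.

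For an incompressible fluid, global weak solutions exist \cite{BDGM}, are unique in two dimensions \cite{HMMM}, and their large time behavior is studied in \cite{HMM,DS}. For a compressible fluid, Li and Shou \cite{LS} proved global well-posedness for large data in one dimension, with linear drag and viscosity $\mu_0+\mu_1\rho^\beta$, and exponential relaxation in the periodic case. Teng \cite{Te} recently admitted vacuum and identified the limiting particle density, again in one dimension. In higher dimensions, relaxation is known for solutions which are assumed to be global and to satisfy uniform bounds \cite{BCHK,Ch}. Large weak solutions have been constructed after adding velocity diffusion \cite{MV} or averaging the drag in space \cite{CS}. See \cite{BEH} for a recent account.

Without particles, large strong solutions in two dimensions were found by Vaigant and Kazhikhov \cite{VK} for $\lambda=\rho^\beta$, $\beta>3$. Huang and Li \cite{HL} reached $\beta>4/3$. Fan, Jiang, Li and L\"u \cite{FJLL} reached $\beta>1$ and more general laws, and Li, Liang and Ye \cite{LLY} treated $\beta=1$. We know of no global strong solution theory for \eqref{sys} with arbitrarily large data in more than one dimension. This paper provides one in dimension two.

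\medskip\noindent\textbf{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $D_t=\partial_t+u\cdot\nabla$, $\dot U=D_tU$, and
\[
n=\int f\,dv,\qquad j=\int vf\,dv,\qquad J=j-nu,\qquad g=\kappa(\rho)J.
\]
The density takes values in $(0,\rho^*)$, where $\rho^*\le\infty$. The constant $\tr\in(0,\rho^*)$ is the mean density if $\Omega=\T^2$ and the density at infinity if $\Omega=\R^2$. We set
\begin{gather*}
\nu=2\mu+\lambda,\qquad\theta(\rho)=\int_{\tr}^\rho\frac{\nu(s)}s\,ds,\qquad\Theta=e+\max\{\theta,0\},\\
p=\rho^\gamma-\tr^\gamma,\qquad\Pi=\frac{p-\gamma\tr^{\gamma-1}(\rho-\tr)}{\gamma-1}.
\end{gather*}

The coefficients $\lambda,\kappa\ge0$ are smooth on $(0,\rho^*)$. Moreover $\lambda$ is nondecreasing and continuous on $[0,\rho^*)$, and $\kappa\in C^1([0,\rho^*))$. We assume that for some $\delta\in(0,1)$,
\begin{equation}\label{H1}
\lim_{\rho\uparrow\rho^*}\Theta(\rho)=\infty,\qquad\rho\lambda'\le C\nu^2,\qquad\rho+\nu^{1/2}\le C\Theta^{1-\delta}.
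\end{equation}
The Osgood condition on the drag reads
\begin{equation}\label{H2}
\kappa(\rho)\le\varpi(\log\Theta(\rho)),\qquad\int_1^\infty\frac{dy}{\varpi(y)}=\infty,
\end{equation}
where $\varpi$ is continuous and nondecreasing, with $1\le\varpi(y)\le Cy^2$. The initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
0<\inf\rho_0\le\sup\rho_0<\rho^*,\qquad(\rho_0-\tr,u_0)\in H^3(\Omega),\\
0\le f_0\in C^1_c\cap H^2(\Omega\times\R^2).
\end{gathered}
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution such that $\rho$ stays in a compact subset of $(0,\rho^*)$, $f\ge0$ has compact support, and
\[
(\rho-\tr,u)\in C([0,T];H^3),\qquad u\in L^2(0,T;H^4),\qquad f\in C([0,T];C^1\cap H^2).
\]

Our first result concerns general data.

\begin{theorem}\label{th1}
Let $\Omega=\T^2$ or $\R^2$, and assume \eqref{H1}-\eqref{data}. Then the IVP \eqref{sys} has a unique global strong solution. This applies in particular when
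\begin{itemize}
\item[(i)] $\lambda=\rho^\beta$ with $\beta>1$, and $\kappa$ is constant, or $\rho/(1+\rho)$, or any law with $\kappa\le C\log(e+\rho)$;
\item[(ii)] $\kappa=\rho$, and $\lambda=e^\rho$ or $\lambda=(\rho^*-\rho)^{-b}$ with $\rho^*<\infty$, $b>2$.
\end{itemize}
\end{theorem}

The second result describes the large time behavior on the torus.

\begin{theorem}\label{th2}
Let $\Omega=\T^2$, $\lambda=\rho^\beta$ with $1<\beta\le\gamma$, and $0<\kappa_0\le\kappa\le\kappa_1$. There are $C,\eta>0$, depending on the data but not on time, such that the solution of Theorem \ref{th1} satisfies
\[
\int\big(\rho|u-u_s|^2+\Pi\big)dx+\iint|v-u_s|^2f\,dvdx\le C(1+t)^{-\eta},\qquad u_s=\frac{\int\rho_0u_0+\iint vf_0}{\int\rho_0+\iint f_0}.
\]
\end{theorem}

The pair $\kappa=\rho$, $\lambda=\rho^\beta$ of \cite{LS} violates \eqref{H2}. The third result treats it under symmetry. The origin is included, and the flow may swirl.

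\begin{theorem}\label{th3}
Let $\Omega=\R^2$, $\kappa=\rho$ and $\lambda=\rho^\beta$ with $\beta\ge2$. Assume \eqref{data} and
\[
\rho_0(Ox)=\rho_0(x),\qquad u_0(Ox)=Ou_0(x),\qquad f_0(Ox,Ov)=f_0(x,v)\qquad\text{for all }O\in SO(2).
\]
Then the IVP \eqref{sys} has a unique global strong solution.
\end{theorem}

We do not settle the case $\kappa=\rho$, $\lambda=\rho^\beta$ without symmetry. Nor do we obtain bounds on $\rho$ that are uniform in time, as \cite{LS} does in one dimension. No novelty is claimed when $f\equiv0$.

Let us describe the proofs. In one dimension the drag is absorbed into an effective velocity, and the bound on $\rho$ involves the particles only through their mass and energy \cite{LS}. In two dimensions the drag enters the equation for $\theta(\rho)$ through a kernel of size $1/|x|$. This calls for a bound on $f$, which grows like $e^{2\Lambda}$ with $\Lambda=\int\|\kappa(\rho)\|_\infty dt$. Thus the bounds for $\rho$ and $f$ depend on each other. We show that $\sup\Theta(\rho)$ is at most a \emph{fixed power} of $(1+\sup\kappa)e^\Lambda$, although our bound for $\|u\|_{H^1}$ is exponentially larger. Condition \eqref{H2} then closes the estimate.

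A second circularity arises for derivatives. The usual estimate of $\nabla\dot u$ differentiates $\kappa(\rho)$ and so needs $\nabla\rho$, while the estimate of $\nabla\rho$ needs $\dot u\in L^r$ for some $r>2$. We obtain this integrability first, from velocity averaging.

For symmetric solutions with $\kappa=\rho$, we use the function
\[
Q=x\cdot v+m(x,t),\qquad m(x,t)=\int_0^{|x|}\rho(s,t)\,s\,ds.
\]
Along each particle trajectory, $\frac d{dt}Q=|v|^2$. This is a two-dimensional counterpart of the conserved label of \cite{Te}. It gives a Morawetz estimate, which reduces the dependence on $\sup f$ from a power to a logarithm.

Several tools are borrowed. The function $\theta$, the commutator formula and the $L^r$ bounds of the density go back to \cite{VK,Pe}. The logarithmic $H^1$ estimate and the weighted velocity estimate follow \cite{De,HL}. The estimates of $\dot u$, and their interpolation through a linear problem, follow Hoff \cite{Ho}. The evolution of $\iint|v-u|^2f$ is used for incompressible flows in \cite{HM,Da}. The proof of Theorem \ref{th2} combines the density corrector of \cite{Ch,LS} with a slowly growing Poincar\'e constant as in \cite{DS}.

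Section 2 contains the a-priori estimates and the proofs of global existence. Section 3 proves uniqueness. Appendix A constructs local solutions, and Appendix B proves Theorem \ref{th2}.

\section{The a-priori estimates and global existence}

Let $(\rho,u,f)$ be the maximal strong solution given by Lemma \ref{local}, and suppose that its lifespan $T^*$ is finite. For $\tau<T^*$ put
\begin{gather*}
R=\sup_{\Omega\times[0,\tau]}\rho\ge\tr,\qquad\Theta_+=\Theta(R),\qquad\nu_+=\nu(R),\qquad\kappa_+=1+\max_{[0,R]}\kappa,\\
\Lambda=\int_0^\tau\|\kappa(\rho)\|_\infty dt,\qquad S=\kappa_+e^\Lambda,\qquad R_*=R+\nu_+^{1/2}\le C\Theta_+^{1-\delta}.
\end{gather*}
The constants $C,N$ may depend on $T^*$ and on the data, but not on $\tau$. We use two kinds of generic factors.
\begin{itemize}
\item $\K$ is any quantity of the form $C(\Theta_+S)^N$.
\item $\M$ is any quantity such that, for \emph{every} $\varepsilon>0$, $\M\le C_\varepsilon\Theta_+^\varepsilon S^{N_\varepsilon}$.
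\end{itemize}
Both classes are stable under products, and $\log\K\le\M\le\K$.

We shall often use, for $2\le r<\infty$,
\begin{equation}\label{sob}
\|\phi\|_r\le C\sqrt r\|\phi\|_{H^1},\qquad\|\phi\|_r\le C_r\|\phi\|_2^{2/r}\|\phi\|_{H^1}^{1-2/r}.
\end{equation}
With $F=\nu\dv u-p$ and $\omega=\curl u$, the fluid equations give
\begin{equation}\label{flux}
\rho\dot u-g=\nabla F+\mu\nabla^\perp\omega,\qquad D_t\theta(\rho)=-F-p.
\end{equation}

\subsection{General data}

The six lemmas of this subsection use \eqref{H1} but not \eqref{H2}. Define
\begin{gather*}
\mathcal E=\int\Big(\frac{\rho|u|^2}2+\Pi\Big)+\iint\frac{|v|^2}2f,\qquad\mathcal D=\int\big(\nu(\dv u)^2+\mu\omega^2\big)+\iint\kappa|v-u|^2f,\\
a=1+\|\sqrt\nu\dv u\|_2+\|\omega\|_2.
\end{gather*}

\begin{lemma}\label{l1}
The particle mass is conserved and $\mathcal E'+\mathcal D=0$. On $[0,\tau]$ it holds
\begin{gather}
\|u\|_{H^1}\le Ca,\qquad\int_0^\tau a^2dt\le C,\qquad f\le Ce^{2\Lambda},\qquad\Big\|\int(1+|v|^2)f\,dv\Big\|_{L^1\cap L^8}\le CS^N,\label{basic}\\
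\|(J,g)\|_{L^2\cap L^4}\le CS^Na,\qquad\Big\|\int|v-u|^2f\,dv\Big\|_{L^1\cap L^2}\le CS^Na^2.\label{drag}
\end{gather}
\end{lemma}
\begin{proof}
The energy identity follows by testing the momentum equation with $u$ and the Vlasov equation with $|v|^2/2$. It bounds $\int a^2dt$, and $\|\nabla u\|_2\le Ca$. On $\T^2$ the mean $\bar u$ of $u$ satisfies
\[
\tr|\bar u|\le\|\rho u\|_1+\|\rho\|_\gamma\|u-\bar u\|_{\gamma'}\le Ca.
\]
On $\R^2$ the set $\{\rho<\tr/2\}$ has bounded measure, so $\|u\|_2^2\le C+C\|u\|_4^2\le C+C\|u\|_2\|\nabla u\|_2$. In both cases $\|u\|_{H^1}\le Ca$. Along characteristics $\frac d{dt}f=2\kappa f$, which bounds $f$.

Let $n_l=\int|v|^lf\,dv$ and $M_k=\int n_k\,dx$. Splitting the velocity integral at an optimal radius gives
\begin{equation}\label{mom}
\|n_l\|_{\frac{k+2}{l+2}}\le C\|f\|_{L^\infty}^{\frac{k-l}{k+2}}M_k^{\frac{l+2}{k+2}},\qquad0\le l\le k.
\end{equation}
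Hence
\[
M_{30}'\le30\kappa_+\|u\|_{32}\|n_{29}\|_{32/31}\le CS^NaM_{30}^{31/32},
\]
so $M_{30}\le CS^N$. Now \eqref{mom} completes \eqref{basic}, and H\"older's inequality gives \eqref{drag}.
\end{proof}

Fix a radial $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ near the origin. For $0<\ell\le1$ let
\[
K_\ell(z)=\chi(z/\ell)\frac z{2\pi|z|^2}.
\]
Then $\curl K_\ell=0$ and $\dv K_\ell=\delta_0-k_\ell$, where $k_\ell=\ell^{-2}k_1(\cdot/\ell)$ and $k_1\in C_c^\infty$. Convolution of two vector fields will include their scalar product. By \eqref{flux},
\begin{equation}\label{rep}
F-k_\ell*F=K_\ell*\nabla F=K_\ell*(\rho\dot u-g).
\end{equation}
Let $\ell=\ell(t)$ be absolutely continuous and put $\psi=K_\ell*(\rho u)$. Since $\rho\dot u=(\rho u)_t+\dv(\rho u\otimes u)$, we obtain
\begin{equation}\label{main}
D_t(\theta+\psi)=-p-k_\ell*F+K_\ell*g+\mathcal C_\ell+\ell'\,(\partial_\ell K_\ell)*(\rho u),
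\end{equation}
where
\[
\mathcal C_\ell(x)=\int\big[(u(x)-u(y))\cdot\nabla\big]K_\ell(x-y)\cdot(\rho u)(y)\,dy.
\]

\begin{lemma}\label{l2}
On $[0,\tau]$ it holds $\|p\|_2+\|p\|_4\le\M$.
\end{lemma}
\begin{proof}
Fix $\rho_1\in(\tr,\rho^*)$ and $r\ge4\gamma$. Let $E=\{\rho>\rho_1\}$. By the energy bound,
\[
|E|+\|p\mathbf 1_E\|_1+\|p\mathbf 1_{E^c}\|_{L^2\cap L^\infty}\le C.
\]
Take $\ell=1$ and set
\[
h=\max\{\theta+\psi,0\},\qquad\Xi=1+\sup_{[0,\tau]}\|\Theta(\rho)\mathbf 1_E\|_r.
\]
The Young and Hardy-Littlewood-Sobolev inequalities, together with \eqref{H1}, give
\[
\|\psi\|_r\le C\|\rho u\mathbf 1_{E^c}\|_2+C\|\rho u\mathbf 1_E\|_{\frac{2r}{r+2}}\le C+C\|\rho\mathbf 1_E\|_{r/2}^{1/2}\le C\Xi^{1/2}.
\]
Since $\Theta\le e+h+|\psi|$, it follows that $\Xi\le C+C\sup_{[0,\tau]}\|\rho^{1/r}h\|_r$.

The commutator of a Calder\'on-Zygmund operator with $u$ has norm at most $C_r\|u\|_{BMO}\le C_r\|\nabla u\|_2$ on $L^r$ \cite{CRW}. Therefore
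\[
\|\mathcal C_1\|_r\le Ca\|\rho u\|_r\le Ca\big(\|u\|_r+\|\rho\mathbf 1_E\|_{\frac r{1-\delta}}\|u\|_{\frac r\delta}\big)\le Ca^2\Xi^{1-\delta}.
\]
The other terms of \eqref{main} satisfy $\|\max\{-p,0\}\|_r\le C$, $\|K_1*g\|_r\le CS^Na$ and
\[
\|k_1*F\|_r\le C\|F\|_{L^1+L^2}\le Ca\big(1+\|\nu\mathbf 1_E\|_1^{1/2}\big)\le Ca\Xi^{1-\delta}.
\]
Multiply \eqref{main} by $\rho h^{r-1}$ and integrate. This gives
\[
\frac d{dt}\|\rho^{1/r}h\|_r\le CR^{1/r}a^2(\Xi^{1-\delta}+S^N).
\]
Hence $\Xi\le CR^{1/r}(\Xi^{1-\delta}+S^N)$, and so $\Xi\le C_r\Theta_+^{1/(\delta r)}S^N$. Finally $\|p\|_2+\|p\|_4\le C\Xi^\gamma$, and $r$ is arbitrarily large.
\end{proof}

For the $H^1$ estimate we introduce
\[
A^2=\int\Big(\frac{F^2}\nu+\mu\omega^2\Big),\quad B^2=\int\rho|\dot u|^2,\quad W=\iint|v-u|^2f,\quad Y=1+A^2+\kappa(0)W.
\]
By Lemmas \ref{l1}-\ref{l2}, $Y\le\M a^2$ and $a^2\le\M Y$. In particular $\int_0^\tau Y\,dt\le\M$.

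\begin{lemma}\label{l3}
On $[0,\tau]$ it holds
\begin{gather}
\sup\log Y+\int_0^\tau\Big(\frac{|Y'|+B^2}Y+\|\nabla F\|_2\Big)dt\le\M R_*,\label{Y}\\
\int_0^\tau B\,dt\le\M R_*^{1/2},\qquad\|\nabla u\|_4^2\le\K a(a+B).\label{B}
\end{gather}
\end{lemma}
\begin{proof}
Put $Z=(F,\omega)$. By \eqref{flux} and \eqref{drag},
\begin{equation}\label{Z}
\|Z\|_2\le C\nu_+^{1/2}A,\qquad\|\nabla Z\|_2\le C\sqrt RB+\M a.
\end{equation}
Multiply the first equation of \eqref{flux} by $\dot u$. Use $\dv u=(F+p)/\nu$ and
\[
\dv\dot u=D_t\dv u+(\dv u)^2-2\det\nabla u,\qquad\curl\dot u=D_t\omega+\omega\dv u.
\]
The result is
\begin{equation}\label{id}
\begin{aligned}
\frac12(A^2)'+B^2=\int g\cdot\dot u&-\frac12\int\Big(\frac{\rho\nu'+\nu}{\nu^2}F^2+\mu\omega^2\Big)\dv u+2\int F\det\nabla u\\
&+\int\Big(\rho\Big(\frac p\nu\Big)'-\frac p\nu\Big)F\dv u.
\end{aligned}
\end{equation}
By H\"older's inequality and \eqref{sob}, for every small $\varepsilon>0$,
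\[
\|F^2/\sqrt\nu\|_2\le CA^{1-\varepsilon}\|F\|_{2(1+\varepsilon)/\varepsilon}^{1+\varepsilon}\le C_\varepsilon\nu_+^{\varepsilon/2}A\|F\|_{H^1}.
\]
So $\int|Z|^2|\dv u|\le\M aA\|Z\|_{H^1}$. The Jacobian estimate of \cite{CLMS} gives
\[
\Big|\int F\det\nabla u\Big|\le C\|\nabla F\|_2\|\nabla u\|_2^2.
\]
The coefficient in the last integral of \eqref{id} is at most $C(1+|p|)$. In view of Lemma \ref{l2} and \eqref{Z}, the last three integrals in \eqref{id} are together bounded by
\[
\M aY^{1/2}\|Z\|_{H^1}\le\tfrac14B^2+\M R_*a^2Y.
\]

No lower bound on $\rho$ is available yet, so we split $g=(\kappa-\kappa(0))J+\kappa(0)J$. Since $|\kappa-\kappa(0)|\le C\kappa_+\sqrt\rho$, the first part contributes at most $\frac14B^2+\M a^2$. Along particle trajectories, $w=v-u$ satisfies $\frac d{dt}w=-\kappa w-\dot u-w\cdot\nabla u$. Consequently
\[
\int J\cdot\dot u=-\frac12W'-\iint\kappa|w|^2f-\iint w\cdot(w\cdot\nabla u)f\le-\frac12W'+\M a^3.
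\]
Altogether,
\[
Y'+B^2\le\M R_*a^2Y.
\]
Dividing by $Y$ bounds $\sup\log Y$, $\int B^2/Y$ and the increasing variation of $\log Y$. As $Y\ge1$, it also bounds the total variation. Next,
\[
\int_0^\tau B\,dt\le\Big(\int_0^\tau\frac{B^2}Ydt\Big)^{1/2}\Big(\int_0^\tau Y\,dt\Big)^{1/2}\le\M R_*^{1/2},
\]
and \eqref{Z} completes \eqref{Y}. The last claim follows from $\|\nabla u\|_4\le C\|(Z,p)\|_4$, \eqref{sob} and \eqref{Z}.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{l4}
It holds $\Theta_+\le CS^N$, and $\theta(\rho)\ge-\K$ on $\Omega\times[0,\tau]$.
\end{lemma}
\begin{proof}
We apply \eqref{main} with $\ell=\eta\ell_0$, where $\ell_0=Y^{-1/2}$ and $\eta\in(0,1]$ is a constant to be chosen.

\emph{Scales below $\ell$.} Let $r=10+\sup_{[0,\tau]}\log a$. By \eqref{Y}, $r\le\K$. Interpolate between $\|\rho u\|_2\le C\sqrt R$ and $\|\rho u\|_r\le CR\sqrt r\,a$ to get
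\[
\|\rho u\|_8\le\K a^{\frac34+\frac3{2(r-2)}}\le\K a^{3/4}.
\]
Since $\ell\le\K\eta/a$, H\"older's inequality gives
\[
\|\psi\|_\infty+\ell\|(\partial_\ell K_\ell)*(\rho u)\|_\infty\le C\ell^{3/4}\|\rho u\|_8\le\K\eta^{3/4}.
\]
Morrey's inequality $|u(x)-u(y)|\le C|x-y|^{1/2}\|\nabla u\|_4$ and \eqref{B} give
\[
\|\mathcal C_\ell\|_\infty\le C\ell^{1/4}\|\nabla u\|_4\|\rho u\|_8\le\K\eta^{1/4}a(a+B)^{1/2}\le\K\eta^{1/4}(a^2+B).
\]
Moreover $|\ell'|/\ell=|Y'|/(2Y)$. By Lemma \ref{l3},
\[
\sup_{[0,\tau]}\|\psi\|_\infty+\int_0^\tau\|\mathcal C_\ell+\ell'(\partial_\ell K_\ell)*(\rho u)\|_\infty dt\le\K_0\eta^{1/4},
\]
where $\K_0\ge1$ is a factor of type $\K$ independent of $\eta$. Choose $\eta=\K_0^{-4}$. The left side is then at most $1$, and $\log(2/\eta)\le\M$.

\emph{Scales above $\ell$.} By \eqref{rep}, $k_\ell*F=k_{\ell_0}*F+(K_{\ell_0}-K_\ell)*\nabla F$. We have $\|k_{\ell_0}\|_2=C/\ell_0$ and $\|K_{\ell_0}-K_\ell\|_2^2\le C\log(2/\eta)$. Thus
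\[
\|k_\ell*F\|_\infty\le C\nu_+^{1/2}Y+\M\|\nabla F\|_2,
\]
whose time integral is at most $\M R_*$. Finally $\|K_\ell*g\|_\infty\le C\|g\|_4\le\M a$.

Integrate \eqref{main} along fluid trajectories. Using $-p\le\tr^\gamma$, we get
\[
\Theta_+\le\M R_*\le C_\varepsilon\Theta_+^{1-\delta+\varepsilon}S^{N_\varepsilon}.
\]
The choice $\varepsilon=\delta/2$ proves the upper bound. Using $p\le\K$ instead gives the lower bound.
\end{proof}

We now show that a bound on the density prevents any loss of regularity. In the next two lemmas we assume
\begin{equation}\label{bdd}
\sup_{\Omega\times[0,T^*)}\rho<\rho^*,
\end{equation}
and all norms in time are taken over $[0,T^*)$. Then $\K\le C$. Since $\theta(0+)=-\infty$, the preceding lemmas give
\begin{equation}\label{low}
\rho\ge C^{-1},\qquad f\le C,\qquad u\in L^\infty_tH^1\cap L^4_tW^{1,4},\qquad\dot u\in L^2_tL^2.
\end{equation}
In particular $u\in L^1_tL^\infty$. So the support of $f$ remains bounded, and so do all its velocity moments.

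\begin{lemma}\label{l5}
Under \eqref{bdd} it holds
\[
u\in L^\infty_tW^{1,4}\cap L^2_tW^{2,4},\qquad\sup_{t<T^*}\|\nabla\rho\|_r\le Cr\quad\text{for all }r\ge2.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: A linear problem.} Let $\mathcal LU=\mu\Delta U+\nabla((\mu+\lambda)\dv U)$ and $\sigma\in\{0,1\}$. With $(\rho,u)$ frozen, consider
\begin{equation}\label{lin}
\rho\dot U-\mathcal LU+\sigma\nabla p=G,\qquad U(0)=\sigma u_0.
\end{equation}
For the forces $G$ used below, $U$ has the same regularity as $u$ on compact subintervals of $[0,T^*)$.

Put $Z_U=(\nu\dv U-\sigma p,\curl U)$ and define $A_U$ from $Z_U$ as $A$ was defined from $Z$. As before,
\[
\|\nabla U\|_4\le C(\|Z_U\|_4+\sigma),\qquad\|Z_U\|_4^2\le CA_U(A_U+\|\dot U\|_2+\|G\|_2).
\]
Testing \eqref{lin} with $\dot U$ gives
\[
\frac12(A_U^2)'+\int\rho|\dot U|^2\le\int G\cdot\dot U+C\int|\nabla u||Z_U|(|Z_U|+|\nabla U|+\sigma).
\]
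Since $\|\nabla u\|_2\le C$, the inequalities of Young and Gr\"onwall yield
\begin{equation}\label{L1}
\sup A_U+\|\dot U\|_{L^2_tL^2}\le C(\sigma+\|G\|_{L^2_tL^2}).
\end{equation}

Let $\widetilde D_t\phi=\phi_t+\dv(u\phi)$, acting componentwise. Then $\widetilde D_t\partial_i\phi=\partial_i\widetilde D_t\phi-\dv(\phi\,\partial_iu)$. Applying $\widetilde D_t$ to \eqref{lin} gives
\[
\rho D_t\dot U-\mathcal L\dot U=\widetilde D_tG+\dv\mathcal R,\qquad|\mathcal R|\le C|\nabla u|(|\nabla U|+1).
\]
We have $\|\mathcal R\|_2^2\le C(1+\|\nabla u\|_4^2)(1+A_U^2+\|\dot U\|_2^2+\|G\|_2^2)$. Testing with $\dot U$ and using \eqref{low}, we obtain
\begin{equation}\label{L2}
\|\dot U\|_{L^\infty_tL^2}+\|\dot U\|_{L^2_tH^1}\le C\big(1+\|G\|_{L^\infty_tL^2}+\|\widetilde D_tG\|_{L^2_tH^{-1}}\big).
\end{equation}

\emph{Step 2: A gain of integrability.} We use the averaging lemma of DiPerna and Lions \cite{DL}. It states that if $h,H_0,H_1\in L^2(\R^2_x\times\R^2_v\times\R_t)$ and
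\[
h_t+v\cdot\nabla_xh=H_0+\dv_vH_1,
\]
then for $\varphi\in C_c^\infty(\R^2)$ the $H^{1/4}_{x,t}$ norm of $\int h\varphi\,dv$ is at most $C_\varphi\|(h,H_0,H_1)\|_{L^2}$.

Extend $f$ outside $[0,\tau]$ by free transport. Cut it off in time, and also in space if $\Omega=\T^2$. Since $\kappa(u-v)f$ is bounded in $L^2$, the lemma gives $n,j\in L^2_tH^{1/4}$.

Let $n^i,j^i$ be the spatial mollifications of $n,j$ at scale $2^{-i}$, and put $g^i=\kappa(\rho)(j^i-n^iu)$. As $n$ is bounded, $\|(n-n^i)u\|_2\le C\|n-n^i\|_2^{1/2}$. Therefore
\[
\|g-g^i\|_{L^2_tL^2}\le C2^{-i/8}.
\]
The moment equations $n_t+\dv j=0$ and $j_t+\dv\int v\otimes vf\,dv=-g$ show that the first derivatives of $n^i,j^i$ in $(x,t)$ are $O(2^i)$ in each $L^r$, $2\le r<\infty$. Also $\widetilde D_t\kappa=(\kappa-\rho\kappa')\dv u$ contains no derivative of $\rho$. Hence
\[
\|g^i\|_{L^\infty_tL^2}\le C,\qquad\|\widetilde D_tg^i\|_{L^2_tL^2}\le C2^i.
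\]
Let $U^i$ solve \eqref{lin} with $\sigma=1$ and $G=g^i$. Then $u-U^i$ solves it with $\sigma=0$ and $G=g-g^i$. By \eqref{L1}-\eqref{L2},
\[
\|\dot u-\dot U^i\|_{L^2_tL^2}\le C2^{-i/8},\qquad\|\dot U^i\|_{L^2_tH^1}\le C2^i.
\]
By \eqref{sob}, $\|\dot U^{i+1}-\dot U^i\|_{L^2_tL^q}\le C2^{i(1-9/(4q))}$. Fix $q=11/5$. Summing over $i$ gives $\dot u\in L^2_tL^q$. By \eqref{flux}, $\zeta=1+\|Z\|_{W^{1,q}}$ belongs to $L^2(0,T^*)$.

\emph{Step 3: The density gradient.} The vector $\xi=\nabla\theta(\rho)$ is comparable to $\nabla\rho$, and
\[
D_t\xi+(\nabla u)^T\xi+\gamma\rho^\gamma\nu^{-1}\xi=-\nabla F.
\]
Thus, with $C$ independent of $r\ge2$,
\begin{equation}\label{xi}
\frac d{dt}\|\xi\|_r\le C\|\nabla u\|_\infty\|\xi\|_r+\|\nabla F\|_r.
\end{equation}
From $\dv u=(F+p)/\nu$ we also have
\begin{equation}\label{u2}
\|\nabla^2u\|_r\le C_r\big(\|\nabla Z\|_r+(1+\|F\|_\infty)\|\xi\|_r\big).
\end{equation}
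The logarithmic inequality of Beale-Kato-Majda type \cite{BKM,HL} reads
\[
\|\nabla u\|_\infty\le C\|(\dv u,\omega)\|_\infty\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C.
\]
So $\|\nabla u\|_\infty\le C\zeta\log(e+\zeta)\log(e+\|\xi\|_q)$. Now \eqref{xi} bounds $\xi$ in $L^\infty_tL^q$, and \eqref{u2} gives $\nabla u\in L^2_tL^\infty$.

\emph{Step 4: Conclusion.} With $\mathbb P=\int(v-u)\otimes(v-u)f\,dv$, the moment equations give
\[
\widetilde D_tg=-\dv(\kappa\mathbb P)+\mathbb P\nabla\kappa-\kappa(J\cdot\nabla u+g+n\dot u)-\rho\kappa'J\dv u.
\]
By Step 3 this belongs to $L^2_tH^{-1}$. Applying \eqref{L2} to $U=u$, we get $\dot u\in L^\infty_tL^2\cap L^2_tH^1$. Hence $u\in L^\infty_tW^{1,4}$, $g\in L^\infty_t(L^2\cap L^\infty)$ and $\rho\dot u\in L^2_tH^1$.

The operator $\nabla\Delta^{-1}\dv$ has norm $O(r)$ on $L^r$. With \eqref{sob} this gives
\[
\|\nabla F\|_r\le C\sqrt r\|\rho\dot u\|_{H^1}+Cr.
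\]
The lemma follows from \eqref{xi} and \eqref{u2}.
\end{proof}

\begin{lemma}\label{l6}
Under \eqref{bdd}, $\|(\rho-\tr,u)\|_{H^3}+\|f\|_{C^1\cap H^2}$ is bounded on $[0,T^*)$. Consequently \eqref{bdd} is incompatible with $T^*<\infty$.
\end{lemma}
\begin{proof}
For $k=2,3$ put $X_k=1+\|\nabla^k(\rho,u)\|_2^2$. For a smooth function $b$ and $1\le i\le k$ we claim that
\begin{equation}\label{prod}
\big\||\nabla^ib(\rho)|\,|\nabla^{k+1-i}u|\big\|_2\le\varepsilon\|\nabla^{k+1}u\|_2+C_\varepsilon(1+\|\nabla u\|_{W^{1,4}})X_k^{1/2}.
\end{equation}
For $i=1$, use $\|\nabla\rho\|_4\le C$ and \eqref{sob}. For $i=k$, use $\|\nabla^kb(\rho)\|_2\le CX_k^{1/2}$ and put $\nabla u$ in $L^\infty$. For $(i,k)=(2,3)$, put both factors in $L^4$.

Differentiate the continuity equation $k$ times and test with the same derivative of $\rho$. Divide the momentum equation by $\rho$, apply a derivative $\partial$ of order $k-1$, and test with $-\Delta U$, where $U=\partial u$. All commutators with the coefficients have the form \eqref{prod}. The viscous term is coercive up to an error of the same form, because for $b=(\mu+\lambda)/\rho$,
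\[
\int b\,\nabla\dv U\cdot\Delta U=\int b|\nabla\dv U|^2-\int\dv U\,\nabla b\cdot\nabla^\perp\curl U.
\]
The pressure and convection terms are bounded in $H^{k-1}$ by $C(1+\|\nabla u\|_\infty)X_k^{1/2}$. We obtain
\begin{equation}\label{tame}
X_k'+C^{-1}\|\nabla^{k+1}u\|_2^2\le C(1+\|\nabla u\|_{W^{1,4}}^2)X_k+C\|g/\rho\|_{H^{k-1}}^2.
\end{equation}

Let $y(t)=\exp\int_0^t(1+\|\nabla\rho\|_\infty+\|\nabla u\|_\infty)\,ds$. Differentiating the Vlasov equation once gives $\|f\|_{C^1}\le Cy^N$. So $\|g/\rho\|_{H^1}\le Cy^N$, and \eqref{tame} gives $X_2\le Cy^N$. Differentiating it twice gives
\[
\frac d{dt}\|f\|_{H^2}\le C\frac{y'}y\|f\|_{H^2}+CX_2^{1/2}\|f\|_{C^1}.
\]
Hence $\|f\|_{H^2}+\|g/\rho\|_{H^2}\le Cy^N$, and \eqref{tame} gives $X_3\le Cy^N$.

Split $\nabla\rho$ at frequency $2^r$. Bernstein's inequality and Lemma \ref{l5} give
\[
\|\nabla\rho\|_\infty\le C\|\nabla\rho\|_r+C2^{-r}X_3^{1/2}\le Cr+C2^{-r}X_3^{1/2}.
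\]
With $r=2+\log X_3$ we get $(\log y)'\le C(1+\|\nabla u\|_\infty+\log y)$. So $y$ is bounded, which proves the first claim. Lemma \ref{local} then extends the solution beyond $T^*$.
\end{proof}

\noindent\underline{\textbf{\textit{Proof of global existence for general data:}}}
Suppose $T^*<\infty$. By \eqref{H2}, $\kappa_+\le C(\log\Theta_+)^2$. Taking logarithms in Lemma \ref{l4} and absorbing $\log\kappa_+$, we find
\[
\log\Theta_+(\tau)\le C+C\Lambda(\tau)\le C+C\int_0^\tau\varpi\big(\log\Theta_+(t)\big)dt,\qquad\tau<T^*.
\]
By Osgood's lemma, $\Theta_+$ is bounded. This gives \eqref{bdd} and contradicts Lemma \ref{l6}.

It remains to check the examples. As $\rho\uparrow\rho^*$, the function $\Theta$ is comparable to $\rho^\beta$, $e^\rho/\rho$ and $(\rho^*-\rho)^{1-b}$ for the three viscosity laws. In each case \eqref{H1} holds, and \eqref{H2} holds with $\varpi(y)=Cy$. Together with Proposition \ref{uniq}, this proves Theorem \ref{th1}.\qed

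\subsection{Rotationally symmetric data}

Assume the hypotheses of Theorem \ref{th3}. By uniqueness the solution keeps the symmetry of the data. Condition \eqref{H1} holds, so Lemmas \ref{l1}-\ref{l6} apply. Now
\[
\Lambda=\int_0^\tau\|\rho\|_\infty dt,\qquad\log\K\le CL,\qquad L:=1+\log(1+R)+\Lambda.
\]
The function $m$ of the introduction satisfies
\begin{equation}\label{m}
(\partial_t+v\cdot\nabla_x)m=\rho\,x\cdot(v-u),\qquad0\le m\le\tfrac12\|\rho\|_\infty|x|^2.
\end{equation}

\begin{lemma}\label{l7}
It holds $\displaystyle\int_0^\tau\!\!\iint\frac{|v|}{|x|}f\,dvdxdt\le CL$.
\end{lemma}
\begin{proof}
By \eqref{m}, the function $Q=x\cdot v+m$ satisfies
\[
\big(\partial_t+v\cdot\nabla_x+\rho(u-v)\cdot\nabla_v\big)Q=|v|^2.
\]
Hence, for $0<\varepsilon\le1$,
\[
\frac d{dt}\iint\arsinh(Q/\varepsilon)f=\iint\frac{|v|^2}{\sqrt{Q^2+\varepsilon^2}}f.
\]
The energy bound gives $\iint|x|^2f\le C$, so $\iint|Q|f\le CR$. Also $|\arsinh(Q/\varepsilon)|\le\log(2+R/\varepsilon)+2|Q|/R$. Therefore
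\begin{equation}\label{mor}
\int_0^\tau\!\!\iint\frac{|v|^2}{\sqrt{Q^2+\varepsilon^2}}f\le C\log(2+R/\varepsilon).
\end{equation}
If $|v|>\|\rho\|_\infty|x|$ and $|x||v|>\varepsilon$, then $\sqrt{Q^2+\varepsilon^2}\le3|x||v|$. So in all cases
\[
\frac{|v|}{|x|}\le\|\rho\|_\infty+\frac{3|v|^2}{\sqrt{Q^2+\varepsilon^2}}+\frac{\varepsilon^{1/2}|v|^{1/2}}{|x|^{3/2}}.
\]
Since $|x|^{-3/2}\in L^{8/7}+L^\infty$, \eqref{basic} gives $\iint|v|^{1/2}|x|^{-3/2}f\le\K$. Take $\varepsilon=\K^{-2}$ and use \eqref{mor}.
\end{proof}

\begin{lemma}\label{l8}
It holds $\Theta_+\le CRL$.
\end{lemma}
\begin{proof}
\emph{Step 1: A weighted velocity estimate.} Let $\alpha=(\mu/\nu_+)^{1/2}<1$, and test the momentum equation with $|u|^\alpha u$. We have
\[
\alpha(\mu+\lambda)|\dv u||\nabla u|\le(\mu+\lambda)(\dv u)^2+\frac\mu4|\nabla u|^2.
\]
So the viscous terms control $\frac{3\mu}4\int|u|^\alpha|\nabla u|^2$. The drag satisfies $g\cdot u\le\kappa|j||u|$. Hence
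\[
\frac d{dt}\int\rho|u|^{2+\alpha}\le C\int p^2|u|^\alpha+C\kappa_+\int|j||u|^{1+\alpha}\le\K a^2,
\]
and $\|\rho u\|_{2+\alpha}\le\K$.

\emph{Step 2: The radial representation.} Put $r=|x|$, and let superscripts $r,\phi$ denote polar components. Symmetry gives
\[
\|u\|_\infty^2+\int_0^\infty\frac{|u|^2}s\,ds\le C\|\nabla u\|_2^2.
\]
The radial component of \eqref{flux} is
\[
\partial_rF=(\rho u^r)_t+\partial_r\big(\rho(u^r)^2\big)+\rho\frac{(u^r)^2-(u^\phi)^2}r-g^r.
\]
Choose a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Below, $\zeta$ and $\zeta'$ are evaluated at $s-r$. Put $\Psi=\int_r^\infty\zeta\rho u^r\,ds$. From $-F=\int_r^\infty\partial_s(\zeta F)\,ds$ and \eqref{flux} we obtain
\begin{align*}
D_t(\theta-\Psi)=-p&+\int_r^\infty\zeta'\Big(F+\rho u^r(s)\big(u^r(r)-u^r(s)\big)\Big)ds\\
&+\int_r^\infty\zeta\rho\frac{(u^r)^2-(u^\phi)^2}s\,ds-\int_r^\infty\zeta g^r\,ds.
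\end{align*}
On the supports of $\zeta'$ and $1-\zeta$ we have $s\ge\frac12$. Thus
\begin{equation}\label{rad}
D_t(\theta-\Psi)\le C\big(\nu_+^{1/2}a+Ra^2+\|g\|_1\big)-\int_r^\infty g^r\,ds,
\end{equation}
where $\|g\|_1\le C(R\mathcal D)^{1/2}$.

Split the integral defining $\Psi$ at $s=\ell\le1$. H\"older's inequality gives
\[
|\Psi|\le C\|\rho u\|_2\log^{1/2}(1+1/\ell)+C\alpha^{-1}\ell^{\alpha/3}\|\rho u\|_{2+\alpha}.
\]
By Step 1, the choice $\ell=\K^{-3/\alpha}$ gives
\[
|\Psi|\le CR^{1/2}\nu_+^{1/4}L^{1/2}\le C(\nu_+^{1/2}+RL).
\]

\emph{Step 3: The drag term.} Follow a fluid trajectory of radius $r(t)>0$. By \eqref{m}, $m$ has a constant value $m_0>0$ on it, and $\{|y|>r(t)\}=\{m>m_0\}$. Define
\[
H(y,t)=\frac{\max\{m(y,t)-m_0,0\}}{|y|^2}\in[0,R/2].
\]
Testing the Vlasov equation with $H$ and using \eqref{m}, we find
\begin{align*}
2\pi\int_{r(t)}^\infty g^r\,ds&=\iint_{\{m>m_0\}}\frac{\rho\,y\cdot(v-u)}{|y|^2}f\,dvdy\\
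&=\frac d{dt}\iint Hf\,dvdy+2\iint H\frac{y\cdot v}{|y|^2}f\,dvdy.
\end{align*}
By Lemma \ref{l7}, the integral of this expression over any $[0,t]\subset[0,\tau]$ is at most $CRL$ in absolute value.

Integrating \eqref{rad} now gives $\theta\le C(\nu_+^{1/2}+RL)$ off the origin, and everywhere by continuity. Since $\nu_+\le C\Theta_+$, the lemma follows.
\end{proof}

\noindent\underline{\textbf{\textit{Proof of global existence for symmetric data:}}}
Suppose $T^*<\infty$. Lemma \ref{l8} gives $R^{\beta-1}\le CL$. Since $\beta\ge2$, we may absorb $\log(1+R)$ to get
\[
R(\tau)\le C+C\int_0^\tau R(t)\,dt,\qquad\tau<T^*.
\]
Gr\"onwall's inequality gives \eqref{bdd}, in contradiction with Lemma \ref{l6}. Together with Proposition \ref{uniq}, this proves Theorem \ref{th3}.\qed

\section{Uniqueness}

Given a vector field $\hat u$, consider the following linear equations, to be solved in this order with the data $(\rho_0,f_0,u_0)$:
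\begin{equation}\label{iter}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\hat u)=0,\\
&f_t+v\cdot\nabla_xf+\dv_v\big(\kappa(\rho)(\hat u-v)f\big)=0,\\
&\rho u_t-\mathcal Lu=-\rho\hat u\cdot\nabla\hat u-\nabla\rho^\gamma+\kappa(\rho)(j-n\hat u).
\end{aligned}\right.
\end{equation}
Solutions of \eqref{sys} are those for which $\hat u=u$.

\begin{prop}\label{uniq}
Two strong solutions of the IVP \eqref{sys} with the same initial data coincide.
\end{prop}
\begin{proof}
Let $(\rho_i,f_i,u_i)$, $i=1,2$, solve \eqref{iter} for $\hat u_i$. Suppose that these functions are bounded in the norms of a strong solution, so that $\partial_tu_i\in L^\infty_tH^1$. Denote differences by a prefix $\delta$. The transport equations give
\[
\frac d{dt}\big(\|\delta\rho\|_2+\|\delta f\|_{L^2}\big)\le C\big(\|\delta\rho\|_2+\|\delta f\|_{L^2}+\|\delta\hat u\|_{H^1}\big).
\]
Test the difference of the momentum equations with $\delta u$. Integrate $\nabla\big((\lambda(\rho_1)-\lambda(\rho_2))\dv u_2-\rho_1^\gamma+\rho_2^\gamma\big)$ by parts, and use $\|\delta\rho\,\partial_tu_2\cdot\delta u\|_1\le C\|\delta\rho\|_2\|\delta u\|_{H^1}$. This gives
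\[
\frac d{dt}\|\sqrt{\rho_1}\delta u\|_2^2+\mu\|\nabla\delta u\|_2^2\le C\big(\|(\delta\rho,\delta u)\|_2^2+\|\delta f\|_{L^2}^2+\|\delta\hat u\|_{H^1}\|\delta u\|_2\big).
\]
Let $\mathcal X=L^\infty(0,T_0;L^2)\cap L^2(0,T_0;H^1)$ with $T_0\le1$. Gr\"onwall's inequality yields
\begin{equation}\label{contr}
\|\delta u\|_{\mathcal X}+\sup_{[0,T_0]}\big(\|\delta\rho\|_2+\|\delta f\|_{L^2}\big)\le CT_0^{1/2}\|\delta\hat u\|_{\mathcal X}.
\end{equation}
For $\hat u_i=u_i$ and small $T_0$, all differences vanish on $[0,T_0]$. The argument can then be repeated.
\end{proof}

\section{Appendix A: Local well-posedness}

\begin{lemma}\label{local}
Under \eqref{data}, the IVP \eqref{sys} has a unique strong solution on some interval $[0,T_0]$. The time $T_0$ depends only on bounds for the norms in \eqref{data}, on a bounded set containing the support of $f_0$, and on a compact subset of $(0,\rho^*)$ containing the range of $\rho_0$.
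\end{lemma}
\begin{proof}
Let $\mathcal B$ be the ball of radius $M$ in $L^\infty(0,T_0;H^3)\cap L^2(0,T_0;H^4)$. It is closed in $\mathcal X$. For $\hat u\in\mathcal B$ we have $\int_0^{T_0}\|\hat u\|_{H^4}dt\le MT_0^{1/2}$.

Solve the first two equations of \eqref{iter} by characteristics, and take $T_0$ small in terms of $M$. Then $\rho$ stays in a fixed compact subset of $(0,\rho^*)$, and $f$ is supported in a fixed bounded set. The transport estimates in the proof of Lemma \ref{l6} give
\[
\|\rho-\tr\|_{H^3}+\|f\|_{C^1\cap H^2}\le C_0,
\]
with $C_0$ independent of $M$.

The third equation of \eqref{iter} is a linear uniformly parabolic system. Its right side is bounded in $L^\infty_tH^2$ by some $C(M)$. The energy estimate leading to \eqref{tame} gives
\[
\|u\|_{L^\infty_tH^3\cap L^2_tH^4}\le C_1\big(1+T_0^{1/2}C(M)\big),
\]
with $C_1$ independent of $M$. Take $M=2C_1$ and then $T_0$ small. The map $\hat u\mapsto u$ preserves $\mathcal B$, and by \eqref{contr} it is a contraction in $\mathcal X$. Its fixed point solves \eqref{sys}. Continuity in time follows from the linear transport and parabolic equations, and uniqueness from Proposition \ref{uniq}.
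\end{proof}

\section{Appendix B: algebraic time-decay rate}

\noindent\underline{\textbf{\textit{Proof of Theorem \ref{th2}:}}}
In this section the constants are independent of time, and a bar denotes the mean over $\T^2$. The total momentum is conserved. After a Galilean transformation we may assume that it vanishes, so that $u_s=0$.

By \eqref{mom} and $f\le Ce^{2\kappa_1t}$, we have $\|n\|_2\le Ce^{\kappa_1t}$. With $r=2+t$, interpolation with $L^1$ gives $\|n\|_{r'}\le C$. So by \eqref{sob},
\begin{equation}\label{poin}
\int n|\phi|^2\le C\|\phi\|_{2r}^2\le C(1+t)\|\nabla\phi\|_2^2\qquad\text{if }\bar\phi=0.
\end{equation}
Since $\kappa\ge\kappa_0$ and $\|\rho\|_\gamma\le C$, it follows that
\[
\int\rho|u-\bar u|^2+\iint|v-\bar u|^2f\le C(1+t)\mathcal D.
\]
As the total momentum vanishes, $|\bar u|^2$ obeys the same bound. Thus
\begin{equation}\label{kin}
\|u\|_{H^1}^2+\int\rho|u|^2+\iint|v|^2f\le C(1+t)\mathcal D.
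\end{equation}

Let $b=\rho/(1+\rho)$ and $\widetilde b=\tr/(1+\tr)$. Put $\phi=\nabla\Delta^{-1}(b-\bar b)$ and $I=\int\rho u\cdot\phi$. The momentum equation gives
\[
I'=\int p\,(b-\bar b)-\int\nu(b-\bar b)\dv u+\int g\cdot\phi+\int\rho u\cdot\phi_t+\int\rho u\otimes u:\nabla\phi.
\]
By Jensen's inequality, $\bar p\ge0$ and $\bar b\le\widetilde b$. Hence
\[
\int p\,(b-\bar b)\ge\int p\,(b-\widetilde b)\ge c\int\Pi.
\]
Since $\beta\le\gamma$, we have $\nu(b-\widetilde b)^2\le C\Pi$ and $\int\nu\le C$. So $\int\nu(b-\bar b)^2\le C\int\Pi$. This gives $|I|\le C\mathcal E$. With \eqref{poin}, it also bounds the second and third terms of $I'$ by
\[
C\Big((1+t)\mathcal D\int\Pi\Big)^{1/2}.
\]
Both $b$ and $\rho b'$ are bounded, and $b_t+\dv(bu)=(b-\rho b')\dv u$. So for every finite $r$ we have $\|\phi_t\|_r\le C_r\|u\|_{H^1}$ and $\|\nabla\phi\|_r\le C_r$. The last two terms of $I'$ are therefore at most $C\|u\|_{H^1}^2$ in absolute value. By \eqref{kin},
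\[
I'\ge c\,\mathcal E-C(1+t)\mathcal D.
\]
For small $\varepsilon>0$ and large $t_0\ge1$, the functional $\mathcal F=\mathcal E-\varepsilon I/(t_0+t)$ lies between $\mathcal E/2$ and $2\mathcal E$. It satisfies
\[
\mathcal F'\le-(1-C\varepsilon)\mathcal D-\frac\varepsilon{t_0+t}\Big(c-\frac C{t_0}\Big)\mathcal E\le-\frac\eta{t_0+t}\mathcal F
\]
for some $\eta>0$. Hence $\mathcal E(t)\le C(1+t)^{-\eta}$.\qed

\end{document}
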